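\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\enspace\ignorespaces}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\begin{document}

\begin{center}
{\LARGE\bfseries The Crossing Number of Vertex-Critical Graphs\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a simple graph has crossing number at most $5k+o(k)$ whenever all its vertex-deleted subgraphs have crossing number below $k$. This extends the theorem of Richter and Thomassen on crossing-critical graphs from subgraphs to induced subgraphs, where to our knowledge no bound in terms of $k$ was known. We also give such graphs with crossing number $2k-2$. Hence the bound $k+O(\sqrt k)$ that Richter and Thomassen conjectured for edge deletion fails for vertex deletion.
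\end{abstract}

\section{Introduction}

We write $\crn(G)$ for the crossing number of a graph $G$. Graphs are finite and simple, and our conventions on drawings are in Section~\ref{sec:min}.

Call $G$ \emph{$k$-vertex-critical} if $\crn(G)\ge k$ while $\crn(G-v)<k$ for each vertex $v$. These are the minimal forbidden induced subgraphs for having crossing number below $k$. With edges in place of vertices one obtains the much studied \emph{$k$-crossing-critical} graphs, whose structure is described by Dvo\v r\'ak, Hlin\v en\'y and Mohar~\cite{DHM}. A $k$-crossing-critical graph without isolated vertices is $k$-vertex-critical, but the converse fails.

Richter and Thomassen~\cite{RT} showed that a $k$-crossing-critical graph has crossing number at most $\frac52k+16$, and conjectured the bound $k+O(\sqrt k)$. Bar\'at and T\'oth~\cite{BT} lowered the coefficient to $2$, and Choi, Gauci, Hlin\v en\'y, Masa\v r\'ik and Wesolek~\cite{CGHMW} lowered it to $\frac32$. The deletion of many edges was studied by Fox and T\'oth~\cite{FT} and \v Cern\'y, Kyn\v cl and T\'oth~\cite{CKT} for dense graphs, and by Balogh, Lea\~nos and Salazar~\cite{BLS} for sparse graphs.

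Is the crossing number of a $k$-vertex-critical graph also bounded in terms of $k$? The known proofs for edges do not decide this. They redraw a deleted edge along a path whose inner vertices have small degree, and there may be no vertex whose neighbours are all linked by such paths. The two questions also behave differently. The bound of~\cite{CGHMW} holds for multigraphs, whereas $K_5$ with all edges of multiplicity $t$ has crossing number $t^2$ and becomes planar when any vertex is deleted.

For simple graphs we show that the answer is yes, and that the bound is linear.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $c$ such that, for all $k\ge1$, every $k$-vertex-critical graph $G$ satisfies $\crn(G)\le(5+\eta)k+c$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there is a $k$-vertex-critical graph with crossing number $2k-2$.
\end{theorem}

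So the best coefficient for vertices is strictly larger than the best coefficient for edges.

Theorem~\ref{thm:main} can be read in two other ways. Every graph with crossing number at least $k$ has an \emph{induced} subgraph with crossing number between $k$ and $5k+o(k)$. Also, every nonempty graph $G$ has a vertex $v$ with $\crn(G-v)\ge(\frac15-o(1))\crn(G)$. By Theorem~\ref{thm:lower}, the fraction $\frac15$ cannot be raised above $\frac12$.

\paragraph{Idea of the proof.}
A smallest counterexample is sparse, so a separator lemma from~\cite{CGHMW} breaks it into pieces of bounded size. In the Gomory--Hu trees of the pieces we find a vertex that is cheap to reinsert, unless almost all vertices lie in \emph{fans}: long paths whose vertices are joined only to the same two \emph{poles} (Section~\ref{sec:fans}). Deleting a vertex of a fan amounts to cutting the path. The two halves may then be drawn far apart, with many other paths between the poles in the way. For well-chosen poles, on one side almost all uncrossed paths of this kind run through other fans with the same poles (Section~\ref{sec:poles}). If there are at most about $2k$ of them, we can afford to cross them. If there are more, we cut a second fan in their middle and glue the two resulting drawings together (Section~\ref{sec:glue}).

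\section{A smallest counterexample}\label{sec:min}

We draw graphs on the sphere. Edges avoid vertices other than their ends and meet in finitely many proper crossings, with no three edges through one crossing. We always take an optimal drawing to be \emph{simple}, so that adjacent edges do not cross and other pairs cross at most once. If a construction makes an edge cross itself, we shortcut it at no cost. The \emph{planarization} of a drawing has a new vertex of degree four at each crossing. A subgraph is \emph{uncrossed} if none of its edges is in a crossing.

We use two known estimates. For every edge $e$ of a graph $H$,
\begin{equation}\label{eq:insert}
\crn(H)\le\crn(H-e)+|E(H)|-1,
\end{equation}
see Pach and T\'oth~\cite{PT}. The crossing lemma~\cite{ACNS,Leighton} says that if $H$ has $p$ vertices, then
\begin{equation}\label{eq:crossing}
|E(H)|\le\max\bigl\{4p,\ 4(p^2\crn(H))^{1/3}\bigr\}.
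\end{equation}

Suppose that Theorem~\ref{thm:main} is false for some $\eta>0$. Then for each $c=1,2,\dots$ there are an integer $k\ge1$ and a graph $G$ with
\begin{equation}\label{eq:counter}
\crn(G)>(5+\eta)k+c\qquad\text{and}\qquad\crn(G-v)<k\ \text{ for all }v\in V(G).
\end{equation}
For this $c$ and $k$, choose $G$ with $|V(G)|+|E(G)|$ as small as possible. Put $n=|V(G)|$, $m=|E(G)|$ and $x=\crn(G)$. We keep this sequence of graphs until Theorem~\ref{thm:main} is proved, and asymptotic notation refers to $c\to\infty$. Note that $x\to\infty$, and that any estimate $x\le5k+o(x)$ contradicts~\eqref{eq:counter}.

\begin{lemma}\label{lem:min}
The graph $G$ has the following properties.
\begin{enumerate}
\item Its minimum degree is at least three.
\item There is no vertex $a$ and path $p_0p_1p_2p_3p_4$ in $G-a$ such that $p_1,p_2,p_3$ have degree three and are adjacent to $a$.
\item $m\le2^8n$ and $x\le2^{18}n$.
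\end{enumerate}
\end{lemma}

\begin{proof}
\step{Small degrees.}
Deleting a vertex of degree at most one does not change the crossing number, so there is no such vertex. Let $v$ have degree two. If its neighbours are adjacent, draw $v$ and its edges beside the edge between them in an optimal drawing of $G-v$. This gives $x<2k$. Otherwise, suppressing $v$ gives a smaller simple graph satisfying~\eqref{eq:counter}.

\step{Three edges to one vertex.}
Suppose that the configuration in (ii) exists, and take an optimal drawing of $G-ap_2$. By minimality it has fewer than $x$ crossings. By symmetry we may assume that $ap_1$ has no more crossings than $ap_3$. Erase $ap_3$ and regard $p_0\dots p_4$ as one curve. Cut this curve at $p_1$ and replace $ap_1$ by two parallel strands that extend the loose ends almost to $a$. Place $p_1,p_2,p_3$ there, with their three edges to $a$. Each crossing of $ap_1$ is doubled and each crossing of $ap_3$ disappears. We have drawn $G$ with fewer than $x$ crossings, a contradiction.

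\step{Sparsity.}
Some vertex has degree at most $2m/n$. Reinserting its edges by~\eqref{eq:insert} gives $x\le k+2m^2/n$, and hence $x\le4m^2/n$. Now~\eqref{eq:crossing} gives $m\le4n$ or $m^3\le256m^2n$. Both bounds in (iii) follow.
\end{proof}

\section{Covering the vertices by fans}\label{sec:fans}

A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We need the following separator lemma.

\begin{lemma}[{\cite[Lemma~4]{CGHMW}}]\label{lem:sep}
For all $c_1,c_2>1$ and $0<\varepsilon\le1$ there is an integer $r$ such that every graph $G$ with $n$ vertices, at most $c_1n$ edges and $\crn(G)\le c_2n$ has a set $B$ of at most $\varepsilon n$ vertices with the following properties.
\begin{enumerate}
\item Each component of $G-B$ has at most $r$ vertices, all of degree at most $r$ in $G$.
\item If $X_1,\dots,X_q$ are disjoint connected sets in $G-B$, then $\sum_i|N_G(X_i)\cap B|\le2q+\varepsilon n$.
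\end{enumerate}
\end{lemma}

By (ii), in any family of disjoint connected sets in $G-B$, at most $\varepsilon n$ members have three or more neighbours in $B$.

The next lemma is a version for vertices of the embedding method used in~\cite{RT,BLS}.

\begin{lemma}\label{lem:route}
Fix $r$ and let $c$ be large in terms of $r$. Let $K$ be a set of at most $r$ vertices, each of degree at most $r$ in $G$, and let $u,v\in K$ be distinct. Then there is no system of walks in $G-v$, one from $u$ to each neighbour of $v$, in which every inner vertex lies in $K$ and every edge is used at most four times in total.
\end{lemma}

\begin{proof}
Suppose that there is one. In an optimal drawing of $G-v$, place $v$ beside $u$ and draw its edges along the walks. A crossing between an edge of a walk and an edge of no walk produces at most four new crossings. The walks use at most $r^2$ different edges, and any two of these cross at most once. So all other new crossings, including those near the vertices of $K$, number $O_r(1)$. Thus $x\le5k+O_r(1)$, contrary to~\eqref{eq:counter}.
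\end{proof}

A \emph{fan} with \emph{poles} $a,b$ is an induced path in $G-\{a,b\}$ whose vertices all have degree two in $G-\{a,b\}$, and in which any three consecutive vertices include a neighbour of $a$ and a neighbour of $b$. The edges from a fan to its poles are its \emph{spokes}. The other edges at its vertices are \emph{rim edges}. Exactly two rim edges leave the fan.

\begin{lemma}\label{lem:fans}
There is an integer $L\to\infty$ with $L\le\log x$ such that all but at most $n/L$ vertices of $G$ are covered by disjoint fans with $L$ vertices each. No pole of one of these fans lies in another.
\end{lemma}

\begin{proof}
It suffices to prove this for each fixed $L\ge3$ and all large $c$, since we may then let $L$ grow slowly. Apply Lemma~\ref{lem:sep} with $\varepsilon=1/(26L^2)$. Call a vertex $v$ of a component $K$ of $G-B$ \emph{exceptional} if it has at least three neighbours in $B$, or if it is the only neighbour in $K$ of some vertex of $B$.

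We claim that if $v$ is not exceptional, then
\begin{equation}\label{eq:nowalks}
\parbox{0.82\textwidth}{no vertex of $K-v$ is joined to all neighbours of $v$ in $K$ by walks in $K-v$ that use each edge at most twice in total.}
\end{equation}
Indeed, such walks would make $K-v$ connected. At most two further paths would then reach the neighbours of $v$ in $B$, contrary to Lemma~\ref{lem:route}.

\step{A cut tree.}
By the theorem of Gomory and Hu~\cite{GH}, there is a tree $T_K$ on $V(K)$ such that for each edge $uv$ of $T_K$, the vertex set $X$ of the component of $T_K-uv$ containing $u$ defines a minimum $u$--$v$ edge cut of $K$. By Menger's theorem, $K[X]$ contains edge-disjoint paths from $u$ to the ends in $X$ of the cut edges, one path for each cut edge.

If $v$ is a leaf of $T_K$, these paths reach all neighbours of $v$ in $K$. (Thus $u,v$ form a pendant pair in the sense of Mader~\cite{Mader}.) By~\eqref{eq:nowalks}, every leaf is exceptional.

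\step{Vertices of tree degree two.}
Call $v$ \emph{ordinary} if it is not exceptional and has exactly two neighbours $u,u'$ in $T_K$. Let $X\ni u$ and $Y\ni u'$ be the vertex sets of the components of $T_K-v$. Let $d^-(v)$, $d^+(v)$ and $y(v)$ count the edges of $K$ between $X$ and $v$, between $v$ and $Y$, and between $X$ and $Y$, respectively. Then
\begin{equation}\label{eq:bypass}
y(v)=0\qquad\text{or}\qquad\min\{d^-(v),d^+(v)\}>2y(v).
\end{equation}
To see this, suppose by symmetry that $y(v)\ge1$ and $d^+(v)\le2y(v)$. The path systems in $K[X]$ and $K[Y]$ supply paths from $u$ to the neighbours of $v$ in $X$, a set of $y(v)$ paths from $u$ to $u'$, and paths from $u'$ to the neighbours of $v$ in $Y$. All of these are edge-disjoint. Using each $u$--$u'$ path at most twice, we contradict~\eqref{eq:nowalks}.

Now let $v,w$ be ordinary and adjacent in $T_K$. Name the sides so that $w$ lies in the set $Y$ of $v$, and $v$ lies in the set $X$ of $w$. As $G$ is simple,
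\[
d^+(v)\le y(w)+1\qquad\text{and}\qquad d^-(w)\le y(v)+1.
\]
If one of $y(v),y(w)$ is positive, then~\eqref{eq:bypass} gives both $y(w)\ge2y(v)$ and $y(v)\ge2y(w)$, which is absurd. Hence $y(v)=y(w)=0$, and $vw$ is the only edge of $K$ between the two components of $T_K-vw$. Consequently, a path of ordinary vertices in $T_K$ is a path of $K$, and its inner vertices have degree two in $K$.

\step{Every component has three neighbours in $B$.}
Suppose that $K$ has at most two. Then $K$ has at least two vertices, and each leaf of $T_K$ is the only neighbour in $K$ of some vertex of $B$. So $T_K$ is a path $v_1\dots v_s$, each of its ends has one neighbour in $B$, and its inner vertices have none. Lemma~\ref{lem:min}(i) forces $s\ge4$. Thus $v_2$ and $v_3$ are ordinary and $y(v_2)=0$. But then $v_1$ has degree at most two in $G$, a contradiction.

\step{Counting.}
It follows that $G-B$ has at most $\varepsilon n$ components. By Lemma~\ref{lem:sep}(ii), there are at most $3\varepsilon n$ pairs of a component and a neighbour of it in $B$. Hence at most $4\varepsilon n$ vertices are exceptional. The trees have no more vertices of degree at least three than leaves, so at most $8\varepsilon n$ vertices of $G-B$ are not ordinary. The ordinary vertices therefore form at most $8\varepsilon n$ maximal paths in the trees.

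Remove the two ends of each such path and cut the rest into subpaths with $L$ vertices, discarding a remainder of fewer than $L$ vertices. Discard also the at most $\varepsilon n$ subpaths with three or more neighbours in $B$. The remaining subpaths are fans with poles in $B$, by Lemma~\ref{lem:min}(i) and~(ii). At most $(1+8+8(L+1)+L)\varepsilon n\le26L\varepsilon n=n/L$ vertices are uncovered.
\end{proof}

From now on, a fan means one of the fans of Lemma~\ref{lem:fans}, and a pole means a pole of one of them. A \emph{rung} of a fan is a path between its poles whose interior is a nonempty subpath of the fan. Every fan has $\lfloor L/3\rfloor$ internally disjoint rungs, one in each of $\lfloor L/3\rfloor$ disjoint triples of consecutive vertices.

\section{Combining two drawings}\label{sec:glue}

\subsection{Cutting a fan}

For a fan $P=p_1\dots p_L$, put $\ell=\lfloor L/2\rfloor$ and $f_P=p_\ell p_{\ell+1}$. Deleting this edge is almost as useful as deleting a vertex.

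\begin{lemma}\label{lem:cut}
There is an integer $\kappa$ with $k\le\kappa\le k+o(x)$ such that $\crn(G-f_P)\le\kappa$ for every fan $P$.
\end{lemma}

\begin{proof}
Take an optimal drawing of $G-p_\ell$. For $1\le j\le J=\lfloor(\ell-1)/3\rfloor$, choose a rung $\pi_j$ with interior in $\{p_{\ell-3j},p_{\ell-3j+1},p_{\ell-3j+2}\}$, and let $z_j$ count the crossings on it. Since $\sum_jz_j\le2k$ and $\sum_j1/j\ge\ln J$, some $j$ satisfies $jz_j\le2k/\ln J$.

Let $p_i$ be the inner vertex of $\pi_j$ with least index. Put all of $p_i,\dots,p_\ell$ in a small disc around the position of $p_i$, keeping the rim edge that enters $p_i$ from the start of the fan. Redraw the at most $6j+2$ spokes of these vertices along $\pi_j$. This draws $G-f_P$ with at most $k+8jz_j+O(L^2)=k+o(x)$ crossings.
\end{proof}

Fix an optimal drawing $D_P$ of $G-f_P$ for each fan $P$.

\subsection{Runs of uncrossed rungs}

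Let $P$ have poles $a,b$. For any other fan $Q$ with these poles, let $u(Q)$ be the largest number of edge-disjoint rungs of $Q$ that are uncrossed in $D_P$. Note that $u(Q)\le L$. In each fan with $u(Q)>0$, choose any uncrossed rung as its \emph{representative}. The representatives are cyclically ordered around $a$, and they cut the sphere into regions that we call \emph{lunes}. A \emph{run} is a sequence $Q_1,\dots,Q_s$ of distinct fans, consecutive in this order, such that none of the $s-1$ lunes between them contains an end of $f_P$.

The next proof replaces one side of an uncrossed cycle, as is done to exclude large bonds and nests in crossing-critical graphs~\cite{HS,HST,DHM}. Here the two sides come from drawings of two different subgraphs.

\begin{lemma}\label{lem:run}
For large $c$, every run satisfies $\sum_{i=1}^s(u(Q_i)-4)\le2\kappa+4L$.
\end{lemma}

\begin{proof}
In each $Q_i$ take $u(Q_i)$ edge-disjoint uncrossed rungs. By the usual exchange of subpaths in a plane graph, we may assume that no two of them cross at a common vertex.

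Call one of these rungs \emph{central} if another lies entirely before it along the fan and another lies entirely after it. The interiors of the rungs with none entirely before them are pairwise intersecting subpaths, so they share a vertex. That vertex has degree at most four, so there are at most two such rungs. The same holds at the other end. Hence at least $u(Q_i)-4$ rungs of $Q_i$ are central.

The two rim edges that leave a central rung $\pi$ do so on opposite sides of $\pi$ in $D_P$. Indeed, an earlier rung $\pi^-$, the rung $\pi$ and a later rung $\pi^+$ form an uncrossed theta graph. The rim from $\pi$ to $\pi^-$ lies in the face bounded by $\pi\cup\pi^-$, and the rim from $\pi$ to $\pi^+$ lies in the face bounded by $\pi\cup\pi^+$.

\step{A cycle to cut along.}
Suppose that the lemma fails. Then there is an index $j$ such that $Q_2,\dots,Q_{j-1}$ together have more than $\kappa$ central rungs, and so do $Q_{j+1},\dots,Q_{s-1}$. Call these the \emph{left} and the \emph{right} rungs, and put $Q=Q_j$. For $1<i<s$, the fan $Q_i$ and its spokes lie between the representatives of $Q_{i-1}$ and $Q_{i+1}$. So $D_P$ orders the left rungs linearly towards $Q$, and likewise the right rungs.

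Now look at $D_Q$. Charge each crossing that involves a left rung to the left rung nearest to $Q$ among those involved. Some left rung $\pi$ is not charged. In $D_Q$, it is crossed only by left rungs nearer to $Q$. Choose a right rung $\pi'$ in the same way, and let $Z=\pi\cup\pi'$. In $D_P$ the cycle $Z$ bounds a closed disc $\Delta$ that contains $Q$ and neither end of $f_P$.

Set aside the spokes at inner vertices of $\pi$ and $\pi'$ that do not belong to $Z$. The rest of $G$ is the union of two graphs $I$ and $O$ with $I\cap O=Z$, where $I$ is the part that $D_P$ draws in $\Delta$. We have $f_P\in E(O)$ and $f_Q\notin E(O)$. Thus $D_Q$ contains a drawing of $O$. The cycle $Z$ is uncrossed in this drawing, because the rungs nearer to $Q$ have no edges in $O$.

\step{Gluing.}
A \emph{bridge} of $Z$ in $O$ is a chord of $Z$, or a component of $O-V(Z)$ with its edges to $Z$. Each bridge lies on one side of $Z$ in $D_Q$. Let $G_2$ consist of $a$, $b$ and the bridges with no attachment outside $\{a,b\}$. Let $G_1$ be the rest of $G$, so that $G_1$ and $G_2$ share only $a$ and $b$. Place the parts of $G_2$ from the two sides of $Z$ next to each other. This draws $G_2$ in a disc that it touches at the boundary only in $a$ and $b$. We call this drawing the \emph{lens}.

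Since $\pi$ and $\pi'$ are central, each has exactly one rim edge leaving it in $O$. The bridges outside $G_2$ are the one or two bridges containing these edges. If they lie on different sides of $Z$, then one attaches only to $\pi$ and the other only to $\pi'$. In that case we shrink each towards its rung and reflect one of them. So we may assume that they lie on the same side.

Put the drawing of $I$ from $D_P$ on the other side, and draw the spokes set aside closely along their rungs. We obtain a drawing of $G_1$. This drawing and the lens have at most $2\kappa+O(L^2)$ crossings together.

\step{Inserting the lens.}
Let $\lambda$ be the largest number of edge-disjoint $a$--$b$ paths in $G_2$. Suppose first that $\lambda<\kappa+4$. A crossing lies on at most two edge-disjoint paths, so the planarization of the lens has at most $\lambda+2\kappa$ edge-disjoint $a$--$b$ paths. By Menger's theorem and planar duality, some arc across the lens separates $a$ from $b$ and has at most $\lambda+2\kappa$ crossings. Insert the lens in a narrow strip beside $\pi$, on the side of $I$. Only one rim edge passes through this strip, and we route it along that arc. Hence $x\le4\kappa+\lambda+O(L^2)\le5k+o(x)$, a contradiction.

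Now suppose that $\lambda\ge\kappa+4$. As $G$ is simple, $G_2-\{a,b\}$ has $p\ge\lambda-1\ge\kappa$ vertices. By Euler's formula, $G_2$ has at most $3p+\kappa\le4p$ edges. So one of these $p$ vertices, say $z$, has degree at most eight. Then $G_2-z$ has at least $\lambda-4\ge k$ edge-disjoint $a$--$b$ paths. In an optimal drawing of $G-z$, one of them crosses no edge of $G_1$. Thus $G_1$ has a drawing with fewer than $k$ crossings in which $a$ and $b$ share a face. Inserting the lens there gives $x<k+\kappa$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor:class}
Any two vertices are the poles of only $O(x/L)$ fans.
\end{corollary}

\begin{proof}
Let $P$ be one of $t$ fans with the same poles. The other fans have $(t-1)\lfloor L/3\rfloor$ edge-disjoint rungs, and at most $2\kappa$ of these are crossed in $D_P$. The fans with $u(Q)>0$ split into at most two runs. Lemma~\ref{lem:run} gives $(t-1)(\lfloor L/3\rfloor-4)\le6\kappa+8L$.
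\end{proof}

\section{Choosing the poles}\label{sec:poles}

We look for two poles between which almost every path is a rung or passes through one highly connected part of the graph.

\begin{lemma}\label{lem:poles}
After passing to a subsequence, there are a fan with poles $a,b$ and a possibly empty set $N$ of at most five other poles such that
\begin{enumerate}
\item any two vertices of $N$ are joined by $\Omega(x)$ edge-disjoint paths in $G-\{a,b\}$, and
\item in any family of edge-disjoint $a$--$b$ paths in $G-N$, all but $o(x)$ are rungs.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{The first pole.}
Let $h$ be the number of poles. Two poles are \emph{partners} if they are the poles of a common fan. Call such a pair \emph{heavy} if its fans contain at least $5\sqrt x$ vertices in total.

A heavy pair has at least $\frac54\sqrt x$ edge-disjoint rungs. Choose one at random for each heavy pair, independently. In an optimal drawing of $G$, the expected number of crossings between different chosen rungs is at most $16/25$. So the heavy pairs form a planar graph, and there are at most $3h$ of them. By Corollary~\ref{cor:class}, their fans contain $O(xh)$ vertices.

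The graph of all pairs of partners has crossing number at most $x$, so by~\eqref{eq:crossing} it has at most $4x^{1/3}h$ edges. Thus the fans of the pairs that are not heavy contain at most $20x^{5/6}h=o(xh)$ vertices. Since the fans cover almost all vertices, $n=O(xh)$.

At most $n/L$ vertices lie outside the fans, and $x=O(n)$. By~\eqref{eq:crossing}, these vertices span $o(n)=o(xh)$ edges. Altogether, only $o(xh)$ edges at poles are not spokes of fans of heavy pairs. At least $h/7$ poles lie in at most six heavy pairs. So some pole $a$ has a nonempty set $M$ of at most six partners with the following property: all but $o(x)$ edges at $a$ are spokes of fans whose other pole is in $M$.

\step{The second pole.}
Consider the largest number of edge-disjoint paths between two vertices of $M$, both in $G-a$ and in the graphs $G-\{a,w\}$ with $w\in M$. Pass to a subsequence on which $|M|$ is constant and each of these numbers is either $\Omega(x)$ or $o(x)$. In the first case call the two vertices \emph{linked} in that graph, and regard each vertex as linked to itself. By Menger's theorem, this is an equivalence relation.

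Fix $w_0\in M$, and let $M_0$ be the set of vertices of $M$ linked to $w_0$ in $G-a$. If $M_0=\{w_0\}$, let $b=w_0$. Otherwise, for $w\in M_0\setminus\{w_0\}$, let $R(w)$ be the set of vertices of $M_0\setminus\{w\}$ linked to $w_0$ in $G-\{a,w\}$, and choose $b$ with $|R(b)|$ largest.

We claim that $R(b)=M_0\setminus\{b\}$. If some $w$ is missing, then $o(x)$ edges separate $w$ from $w_0$ in $G-\{a,b\}$. Hence $w$ lies on only $o(x)$ members of any family of edge-disjoint paths that start at $w_0$, avoid $a$, and contain $b$ at most as their last vertex. It follows that $R(w)\supseteq R(b)\cup\{b\}$, contrary to the choice of $b$. So in both cases $N=M_0\setminus\{b\}$ satisfies (i).

For (ii), all but $o(x)$ of the paths start with a spoke of a fan with poles $a$ and $w$, for some $w\in M$. By Corollary~\ref{cor:class} there are $O(x/L)$ such fans, so only $o(x)$ paths first leave their fan by a rim edge. Each remaining path goes from its fan directly to $w$. The path avoids $N$, so either $w=b$ and it is a rung, or $w\notin M_0$. In the latter case $w$ and $b$ are not linked in $G-a$, so this accounts for $o(x)$ paths.
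\end{proof}

\section{The upper and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$, $b$ and $N$ from Lemma~\ref{lem:poles}. Let $P$ be a fan with poles $a,b$, and write $f_P=pq$. Let $t$ be the least number of crossings needed to add $f_P$ to $D_P$. Then $x\le\kappa+t$.

\step{Separating cycles.}
Measure the dual distance of each face of the planarization of $D_P$ from the set of faces at $p$. For $0\le i<t$, the edges between faces at distances $i$ and $i+1$ contain a cycle that separates $p$ from $q$. These $t$ cycles are edge-disjoint. At most $2\kappa$ of them contain a crossing, and $O(L)$ of them contain a vertex of $P$. The remaining
\[
t'\ge t-2\kappa-O(L)
\]
cycles are uncrossed cycles of $G-V(P)$. Both halves of $P-f_P$ have spokes to both poles, so each of these cycles passes through $a$ and through $b$. We shall prove that $t'\le2\kappa+o(x)$, and may assume that $t'>0$.

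\step{Choosing a side.}
Each half of $P-f_P$ has $\Omega(L)$ edge-disjoint rungs. Choose a rung $\sigma$ in the half of $p$ and a rung $\sigma'$ in the half of $q$, each with $O(\kappa/L)=o(x)$ crossings. Each of the $t'$ cycles separates them, so their images meet only in $a$ and $b$. Take a simple $a$--$b$ arc in each image. The two arcs form a simple closed curve $\gamma$. Each of the $t'$ cycles meets $\gamma$ only in $a$ and $b$ and separates the two arcs. It therefore consists of one $a$--$b$ path on each side of $\gamma$.

A path of $G-\{a,b\}$ between the two sides of $\gamma$ uses $f_P$, or a vertex of $P$, or an edge that crosses $\sigma\cup\sigma'$. Only $o(x)$ such paths can be edge-disjoint. By Lemma~\ref{lem:poles}(i), one side $S$ of $\gamma$ contains no vertex of $N$. By Lemma~\ref{lem:poles}(ii), all but $o(x)$ of the $t'$ paths in $S$ are rungs.

\step{Counting the rungs.}
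Choose the representative of a fan inside $S$ whenever possible. The representatives in $S$ are consecutive, and the lunes between them lie in $S$. These lunes do not contain $p$, because $p$ is joined to $\sigma$ along $P$ without meeting a representative. For the same reason they do not contain $q$. Hence the fans with an uncrossed rung in $S$, other than $P$, form a run. By Lemma~\ref{lem:run} and Corollary~\ref{cor:class},
\[
t'\le2\kappa+4L+O(x/L)+o(x)=2\kappa+o(x).
\]
We conclude that $x\le\kappa+2\kappa+2\kappa+o(x)=5k+o(x)$. This contradicts~\eqref{eq:counter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=k+1\ge3$. The graph $H$ consists of two disjoint cycles $C_1,C_2$ of length $s$ and two nonadjacent vertices $a,b$, both joined to every vertex of $C_1\cup C_2$. For a cycle vertex $u$, let $\pi_u$ be the path $aub$.

\step{Drawings.}
Draw the $2s$ paths $\pi_u$ side by side, first those of $C_1$ in order and then those of $C_2$. All but one edge of each cycle can be added without crossings. The last edge can be drawn across the $s-2$ paths between its ends. So $\crn(H)\le2s-4$. If a cycle vertex $u$ is deleted, its cycle becomes a path, and the same construction gives $\crn(H-u)\le s-2=k-1$. The graphs $H-a$ and $H-b$ are planar.

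\step{Each cycle forces $s-2$ crossings.}
Take an optimal drawing of $H$. The cycle $C_i$ is a closed curve that avoids $a$ and $b$, so it has the same signed intersection number $\omega_i$ with every curve from $a$ to $b$. If $\omega_i\ne0$, then $C_i$ crosses each of the $s$ paths $\pi_u$ with $u\notin V(C_i)$.

If $\omega_i=0$, we claim that the subgraph induced by $V(C_i)\cup\{a,b\}$ has at least $s-2$ crossings. For each of its crossings that involves a path $\pi_u$, discard one such path. If the claim fails, three paths remain. They form a plane theta graph that $C_i$ meets only in the three middle vertices. Since $\omega_i=0$, the cycle touches each path without passing through it. Hence $C_i$ stays in the closure of one face of the theta graph. That closure contains only two of the middle vertices, which proves the claim.

The crossings counted for $C_1$ differ from those counted for $C_2$. Therefore $\crn(H)=2s-4=2k-2\ge k$, and $H$ is $k$-vertex-critical.
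\end{proof}

\section{Conclusions}

The largest crossing number of a $k$-vertex-critical graph is linear in $k$, and lies between $2k-2$ and $5k+o(k)$. We have not determined the best coefficient. The value $5$ arises in three separate places: in Lemma~\ref{lem:route}, in the insertion of the lens, and in the final count. All three would have to be sharpened to lower it. We know of no example that beats Theorem~\ref{thm:lower} asymptotically, and ask whether the correct bound is $2k+o(k)$.

\end{document}
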